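\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\eps}{\varepsilon}
\title{A Simple $(5+\eps)$-Approximation for\\
Capacitated Facility Location with Outliers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Dabas recently obtained a deterministic $(60/11+\eps)$-approximation for
metric facility location with outliers, nonuniform hard capacities, and
arbitrary opening costs. We give a shorter, self-contained proof, which also
lowers the factor to $5+\eps$, the best known value even without outliers.
The earlier algorithm computes two penalty solutions on opposite sides of the
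quota and merges them. Ours stays below the quota and stops just before the
first local move that would reach it. At that moment one more facility
completes the solution, so no merge is needed. The local search has a single
type of move, and its analysis rests on a short new proof of the
exchange-forest bound. The only external tool is minimum-cost flow.
\end{abstract}

\section{Introduction}\label{sec:intro}
Facility location asks for a set of facilities that minimizes opening costs
plus the distances from clients to the facilities serving them. In
\emph{capacitated facility location} (CFL), a facility can be opened only once
and accepts a limited number of clients. P\'al, Tardos, and
Wexler~\cite{PTW01} found the first constant approximation for nonuniform
capacities, and the best known factor is the $5+\eps$ of Bansal, Garg, and
Gupta~\cite{BGG12,BGG18}. In \emph{facility location with outliers}, due to
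Charikar, Khuller, Mount, and Narasimhan~\cite{CKMN01}, only a prescribed
number of clients must be served. This paper concerns the common
generalization, \emph{capacitated facility location with outliers} (CFLO).

\paragraph{Problem and result.}
The input consists of $m$ facilities $F$ and $n$ unit-demand clients $C$ in a
metric $c$, opening costs $f_i\ge0$, integer capacities $u_i\ge0$, and a quota
$q\le n$. A \emph{solution} $S$ assigns some of the clients to facilities so
that the \emph{load} of each facility $i$ is at most $u_i$. We write $|S|$ for
the number of assigned clients, $F_S$ for the set of facilities with positive
load, and $f(K)=\sum_{i\in K}f_i$. The opening cost of $S$ is
$c_f(S)=f(F_S)$, its service cost $c_s(S)$ is the total distance of its
assignments, and $c(S)=c_f(S)+c_s(S)$. The minimum of $c(S)$ subject to
$|S|\ge q$ is $\OPT$.

\begin{theorem}\label{thm:main}
For every $0<\eps\le1$, there is a deterministic $(5+\eps)$-approximation for
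metric CFLO whose running time is polynomial in $1/\eps$ and the binary length
of the input, with clients listed explicitly.
\end{theorem}

The closest earlier result is the theorem of Dabas~\cite{Dabas26}, which is
the same statement with factor $60/11+\eps$. Since $5<60/11$, it follows from
Theorem~\ref{thm:main}.

\subsection{Earlier work on capacities and outliers}
Before~\cite{Dabas26}, constant factors without any constraint violation
required uniform opening costs. For that case Dabas, Garg, and
Gupta~\cite{DGG24} proved factor $6.373+\eps$, and Friggstad and
Wu~\cite{FW26} proved factor $3+\eps$.

A general way to meet a quota is to replace it by a penalty and combine two
penalty solutions. For partial covering, K\"onemann, Parekh, and
Segev~\cite{KPS06} do this at a loss of $4/3$, and Mestre~\cite{Mestre08}
shows that the loss is unavoidable when the penalty algorithm is a black box.
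Dabas reduces the loss to $12/11$ for CFLO by relating consecutive runs. We
avoid it by looking at an individual move.

\subsection{Technical ideas and their sources}
We charge a penalty $\lambda$ for each client by which a solution falls short
of the quota. As in~\cite{Dabas26}, the central estimate is the signed
inequality
\[
 c(S)+3\lambda(q-|S|)\le5\OPT
\]
for a local optimum $S$. This inequality, and the idea of paying for rejected
clients along alternating paths, are due to Dabas. We prove it afresh for our
neighborhood. Three changes shorten the overall argument.

\paragraph{Stopping before the quota.}
We read the signed inequality as permission to triple the penalty: a local
optimum for $\lambda$ still has penalized cost at most $5\OPT$ at penalty
$3\lambda$. The search can therefore keep its penalized cost below this bound
until some move would reach the quota. In our moves, new clients are admitted
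by enlarging just one facility, and that facility suffices to finish. This
replaces the merge lemma, the two-solution tradeoff, the penalty grid, and the
guess of the objective scale in~\cite{Dabas26}. Stopping at the quota and
paying for one last facility by guessing goes back to the primal-dual
algorithm of~\cite{CKMN01}; see also~\cite{Luo26}. Guo, Kulkarni, Li, and
Xian~\cite{GKLX20} raise a penalty geometrically within a bicriteria local
search.

\paragraph{One move, with savings treated as distances.}
Our move enlarges one facility and then applies the pivot operation of Mahdian
and P\'al~\cite{MP03}. Using the leftover capacity of one facility to improve
the assignment is an idea of~\cite{BGG12,BGG18}. We add the per-unit value of
this capacity to the distances. The forest argument then never has to track
how much capacity its comparisons consume, or the signs of the savings.

\paragraph{A shorter forest argument.}
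The exchange forest, and the device of borrowing capacity from a sibling's
children, come from~\cite{PTW01}. Setting one child aside and splitting others
into two groups appears in~\cite{ZCY05,BGG18}. To reach factor five, the proof
in~\cite{Dabas26} imports the case analysis of~\cite{BGG18}, which classifies
the nodes on both sides of the forest. We instead sort siblings by the smaller
of their upward and downward flows and let a single child head two lists. All
targets are then handled alike, and the full proof takes under a page.

\paragraph{Organization.}
Section~\ref{sec:framework} derives Theorem~\ref{thm:main} from the signed
inequality. Section~\ref{sec:moves} defines the moves, and
Section~\ref{sec:signed} proves the inequality. Appendix~\ref{app:time} checks
the running time.

\section{The quota framework}\label{sec:framework}
We may assume that $1\le q\le\sum_iu_i$, that $u_i\le n$, and, after scaling,
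that all opening costs and distances are integers. For $\lambda>0$ put
\[
 \Psi_\lambda(S)=c_s(S)+\lambda(q-|S|),\qquad
 \Phi_\lambda(S)=c_f(S)+\Psi_\lambda(S).
\]
Section~\ref{sec:moves} defines polynomially many \emph{moves} from a solution
$S$ at penalty $\lambda$. Each move selects a facility $t$ and passes through
an intermediate solution $S'$ to its result $S''$, where
\begin{equation}\label{eq:shape}
 F_{S'}\subseteq F_S\cup\{t\},\qquad
 \Psi_\lambda(S')\le\Psi_\lambda(S),\qquad |S''|\le|S'|.
\end{equation}
For $\tau\ge0$, call $S$ \emph{$\tau$-stable} if
$\Phi_\lambda(S'')\ge\Phi_\lambda(S)-\tau$ for every move.

\begin{theorem}\label{thm:signed}
If $S$ is $\tau$-stable at penalty $\lambda$, then
$\Phi_{3\lambda}(S)\le5\OPT+8m\tau$.
\end{theorem}

We prove this in Section~\ref{sec:signed} and first show how it is used.

\subsection{Finishing with one facility}
\begin{lemma}\label{lem:finish}
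Suppose that $|S|<q$ and that a move with facility $t$ has $|S''|\ge q$. Then
$q$ clients can be assigned to $F_S\cup\{t\}$, within the capacities, at
service cost at most $\Psi_\lambda(S)$.
\end{lemma}
\begin{proof}
By~\eqref{eq:shape}, $|S'|\ge q$. Choose $\theta\in(0,1]$ with
$(1-\theta)|S|+\theta|S'|=q$. The fractional assignment
$(1-\theta)S+\theta S'$ serves exactly $q$ units from $F_S\cup\{t\}$ and
respects the capacities. The penalty terms cancel in this average, so its
service cost is
$(1-\theta)\Psi_\lambda(S)+\theta\Psi_\lambda(S')\le\Psi_\lambda(S)$.
By integrality of minimum-cost flow~\cite{AMO93}, some integral assignment of
$q$ clients costs no more.
\end{proof}

\subsection{Tripling the penalty}\label{sec:algorithm}
Let $\delta=\eps/(48m)$. Start with the empty solution $S$ and with
$\lambda=1/(2q)$, and repeat the following steps.
\begin{enumerate}
\item If no move has $\Phi_\lambda(S'')<(1-\delta)\Phi_\lambda(S)$, replace
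$\lambda$ by $3\lambda$.
\item Otherwise take such a move, with facility $t$. If $|S''|<q$, replace $S$
by $S''$. If $|S''|\ge q$, stop and return an assignment of $q$ clients to
$F_S\cup\{t\}$ of minimum service cost.
\end{enumerate}

\begin{lemma}\label{lem:run}
Let $H=\max\{1/2,(5+\eps)\OPT\}$. The procedure stops after at most
$1+\delta^{-1}\ln q+\log_3(2qH)$ iterations and returns a solution that serves
$q$ clients and costs at most $H+\max_if_i$.
\end{lemma}
\begin{proof}
We always have $|S|<q$, and we claim that always $\Phi_\lambda(S)\le H$.
Initially $\Phi_\lambda(S)=1/2$, and Step~2 only lowers this value. When
Step~1 applies, $S$ is stable with
$\tau=\delta\Phi_\lambda(S)\le\delta\Phi_{3\lambda}(S)$.
Theorem~\ref{thm:signed} then gives
\[
 \Phi_{3\lambda}(S)\le\frac{5\OPT}{1-\eps/6}\le(5+\eps)\OPT,
\]
which proves the claim. By Lemma~\ref{lem:finish}, the output costs at most
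$c_f(S)+f_t+\Psi_\lambda(S)\le H+f_t$.

Since $\lambda\le\Phi_\lambda(S)\le H$, the penalty is tripled at most
$\log_3(2qH)$ times. The ratio $\Phi_\lambda(S)/\lambda=c(S)/\lambda+q-|S|$
starts at $q$ and is always at least $1$. Tripling does not increase it, and
each replacement of $S$ multiplies it by less than $1-\delta$. Hence $S$ is
replaced at most $\delta^{-1}\ln q$ times.
\end{proof}

\subsection{Paying for the last facility}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use the guessing step of~\cite{CKMN01,Dabas26}. For each facility $i_0$,
let $M=f_{i_0}$, delete all facilities of cost above $M$, and lower the cost of
$i_0$ to zero. Run the procedure if the remaining capacity is at least $q$.
Return the output that is cheapest under the original costs.

When $i_0$ is the most expensive facility of an optimal solution, the modified
optimum is at most $\OPT-M$. By Lemma~\ref{lem:run}, the original cost of this
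run's output is at most
\[
 \max\{1/2,\ (5+\eps)(\OPT-M)\}+2M.
\]
If the maximum is its second term, this is at most $(5+\eps)\OPT$. Otherwise
the cost, being an integer, is at most $2M\le2\OPT$. The running time is
polynomial by Appendix~\ref{app:time}.
\end{proof}

\section{The local moves}\label{sec:moves}
Fix $\lambda$ and omit it from $\Phi$ and $\Psi$. Let $S$ have loads $w_i$. A
move $(t,b,p)$ is given by facilities $t,p\in F$ and an integer
$0\le b\le u_t-w_t$. It has two steps, with ties broken by a fixed rule.

\paragraph{Enlarge $t$.}
Let $S'$ minimize $\Psi$ among the solutions with load at most $w_t+b$ at $t$
and at most $w_i$ at every other facility $i$. Denote its loads by $w_i'$.

\paragraph{Pivot at $p$.}
Call an integer vector $v$ \emph{admissible} if $0\le v_i\le u_i$ for all $i$
and $\sum_iv_i\le|S'|$. Choose an admissible $v$ minimizing
\[
 \Gamma_p(v)=\sum_{i:\,v_i>0}f_i+\sum_ic_{ip}\,|v_i-w_i'|
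              +\lambda\Bigl(|S'|-\sum_iv_i\Bigr).
\]
Remove $w_i'-v_i$ clients from each facility with $v_i<w_i'$. Give $v_i-w_i'$
of the removed clients to each facility with $v_i>w_i'$, and reject the rest.
The result is $S''$.

\medskip
The properties~\eqref{eq:shape} are immediate. Sending a client from $i$ to
$i'$ raises $\Psi$ by at most $c_{ip}+c_{pi'}$, and rejecting a client raises
it by at most $\lambda$. Therefore
$\Phi(S'')\le\Psi(S')+\min_v\Gamma_p(v)$. If $S$ is $\tau$-stable, it follows
that for every move and \emph{every} admissible $v$,
\begin{equation}\label{eq:stable}
 \Psi(S)-\Psi(S')\le\Gamma_p(v)-c_f(S)+\tau.
\end{equation}
This is the only consequence of stability that we need.

\section{The signed inequality}\label{sec:signed}
We now prove Theorem~\ref{thm:signed}. Let $S$ be $\tau$-stable with loads
$w_i$, and let $O$ be an optimal solution with $|O|=q$ and loads $w_i^*$.

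\subsection{Alternating paths and their gains}
Give facility $i$ slots $1,\dots,u_i$. View $S$ and $O$ as matchings of clients
to slots, each using the lowest-numbered slots of every facility. Their union
splits into alternating paths and cycles, where a shared edge counts as a cycle
of length two. For such a component $P$, let $S_P$ and $O_P$ be the total
lengths of its $S$-edges and of its $O$-edges, and let $\nu_P$ be the number of
its $O$-edges minus the number of its $S$-edges. Thus $\sum_P\nu_P=q-|S|$.
\emph{Switching} $P$ replaces its $S$-edges by its $O$-edges, and lowers $\Psi$
by the \emph{gain}
\[
 g_P=S_P-O_P+\lambda\nu_P .
\]
Any set of components can be switched together. Write $g_P^+=\max\{g_P,0\}$.

A slot is \emph{new} if $O$ uses it and $S$ does not. A new slot is an end of a
path. Walking from it, we enter every later slot by an $S$-edge, so a component
contains at most one new slot. Switching a component occupies no previously
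empty slot other than this one.

Let $T$ be the set of facilities with $w_t^*>w_t$. Each $t\in T$ has
$Q_t=w_t^*-w_t$ new slots. Let $G_t$ be the sum of $g_P^+$ over the $Q_t$ paths
containing them, and put $\pi_t=G_t/Q_t\ge0$. Let $G=\sum_{t\in T}G_t$.

\begin{lemma}\label{lem:gain}
\textup{(a)} A move $(t,b,p)$ with $t\in T$ and $b\le Q_t$ has
$\Psi(S)-\Psi(S')\ge b\pi_t$.
\textup{(b)} $\sum_Pg_P^+\le G+\tau$.
\end{lemma}
\begin{proof}
For (a), take the $b$ paths of largest gain among the $Q_t$ paths of $t$, and
switch those whose gain is positive. The result obeys the load bounds defining
$S'$, and $\Psi$ drops by at least $b\pi_t$.

For (b), switch all components that have positive gain and no new slot. No load
increases, so a move with $b=0$ has $\Psi(S)-\Psi(S')\ge\sum_Pg_P^+-G$. Now
apply~\eqref{eq:stable} with $v=w'$, for which $\Gamma_p(v)\le c_f(S)$.
\end{proof}

\subsection{Two ways to close facilities}
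Call the facilities in $A=F_S\setminus F_O$ \emph{sources} and those in $T$
\emph{real targets}. These two sets are disjoint. To represent rejection, we
also give each source $s$ a \emph{dummy target} $\bot_s$. There are at most $m$
targets in all. Put $f_t'=0$ if $t\in F_S$ and $f_t'=f_t$ otherwise. Every
target $t$ has a capacity $Q_t$, a fee $\phi_t$, and a unit price $d_{st}$ for
each source $s$, as follows:
\[
\begin{array}{l|ccc}
 &Q_t&\phi_t&d_{st}\\ \hline
 t\text{ real}&w_t^*-w_t&f_t'-G_t+\tau&c_{st}+\pi_t\\
 t\text{ dummy}&n&\tau&\lambda
\end{array}
\]
For sources $r,s$, a real target $t$, and any target $o$, we have
\begin{equation}\label{eq:triangle}
 d_{so}\le d_{st}+d_{rt}+d_{ro}.
\end{equation}
For real $o$ this follows from the triangle inequality and $\pi_t\ge0$. For
dummy $o$ it holds because $d_{so}=d_{ro}$.

\begin{lemma}\label{lem:compare}
All fees are nonnegative. If $t$ is a real target and $K\subseteq A$ has total
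load $w(K)\le Q_t$, then
\begin{equation}\label{eq:open}
 f(K)\le\phi_t+\sum_{s\in K}w_sd_{st}.
\end{equation}
If $s$ is a source, $R$ is a set of targets, and the integers
$0\le x_o\le Q_o$ $(o\in R)$ sum to $w_s$, then
\begin{equation}\label{eq:close}
 f_s\le\sum_{o\in R}(\phi_o+x_od_{so}).
\end{equation}
\end{lemma}
\begin{proof}
For~\eqref{eq:open}, use the move $(t,Q_t-w(K),t)$. Obtain $v$ from $w'$ by
shifting all the load of $K$ to $t$. Since $w_s'\le w_s$ on $K$, we have
$v_t\le w_t+Q_t\le u_t$, so $v$ is admissible. Lemma~\ref{lem:gain}(a)
and~\eqref{eq:stable} give
\[
 \bigl(Q_t-w(K)\bigr)\pi_t\le f_t'-f(K)+\sum_{s\in K}w_sc_{st}+\tau,
\]
which is~\eqref{eq:open}. The case $K=\emptyset$ shows that $\phi_t\ge0$.

For~\eqref{eq:close}, redistribute the $w_s$ units by filling the targets of
$R$ to capacity in order of nondecreasing $d_{so}$, and drop the targets that
receive nothing. This does not increase the right side. So we may assume that
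$x_o=Q_o$ for all but at most one $o\in R$. If there is an exception and it is
a real target $t$, use the move $(t,Q_t-x_t,s)$. Otherwise use a move with
$b=0$ and pivot $s$. Writing $R'=R\cap T$, we have in both cases
\[
 \Psi(S)-\Psi(S')\ge\sum_{o\in R'}(Q_o-x_o)\pi_o,
 \qquad w_o'+x_o\le w_o+Q_o\le u_o\quad(o\in R').
\]
Obtain $v$ from $w'$ by distributing the $w_s'\le w_s$ units at $s$ over $R$,
at most $x_o$ to each $o$, and rejecting the units given to dummies. This $v$
is admissible, and~\eqref{eq:stable} gives
\[
 f_s\le\tau+\sum_{o\in R'}\bigl(f_o'-G_o+x_od_{so}\bigr)
        +\sum_{o\in R\setminus R'}x_o\lambda .
\]
Every fee includes a term $\tau$, and $R\ne\emptyset$ because $w_s\ge1$.
Hence~\eqref{eq:close} follows.
\end{proof}

\subsection{The exchange forest}
Each of the $w_s$ occupied slots of a source $s$ is unused by $O$ and so starts
a path. Every later slot on that path is entered by an $O$-edge. The path
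therefore contains no other slot of a source, and it ends either at a new slot
or at a client that $O$ rejects. Let $y_{st}$ count the paths from $s$ that end
at the real target $t$. Let $y_{s\bot_s}$ count those that end at a client, and
let all other entries of $y$ be zero. Then $\sum_ty_{st}=w_s$ and
$\sum_sy_{st}\le Q_t$.

\begin{lemma}\label{lem:forest}
$\displaystyle f(A)\le5\sum_t\phi_t+2\sum_{s,t}y_{st}d_{st}$, where $t$ ranges
over all targets.
\end{lemma}
\begin{proof}
If the support of $y$ contains a cycle, alternately add and subtract one unit
around it, in a direction that does not increase $\sum y_{st}d_{st}$, until an
edge vanishes. Row and column sums are unchanged. We may thus assume that the
support is a forest, in which each dummy still has at most one neighbor. Root
every tree at a target. For a source $s$ with parent $t$, define
\[
 a_s=y_{st},\qquad z_s=w_s-a_s,\qquad \mu_s=\min\{a_s,z_s\},\qquad
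 E_s=\sum_oy_{so}d_{so}+\sum_{o\text{ child of }s}\phi_o .
\]
So $s$ sends $a_s$ units to its parent and $z_s$ units to its children. Since
$\sum_sE_s\le\sum y_{st}d_{st}+\sum_t\phi_t$, it suffices to show that the set
$K$ of children of each target $t$ satisfies
\begin{equation}\label{eq:local}
 f(K)\le3\phi_t+2\sum_{s\in K}E_s .
\end{equation}
Assume $K\ne\emptyset$, and let $s_0\in K$ maximize $\mu_s$.
Applying~\eqref{eq:close} to its own row of $y$ gives
\begin{equation}\label{eq:leader}
 f_{s_0}\le\phi_t+E_{s_0}.
\end{equation}
This settles the case $|K|=1$, so we may assume that $t$ is real. Split the
remaining children into a list $s_1,\dots,s_k$ of those with $a_s<z_s$ and a
list $r_1,\dots,r_l$ of those with $a_s\ge z_s$. Sort both lists by
nonincreasing $\mu$, and put $r_0=s_0$.

\emph{The first list borrows capacity from the predecessor's children.}
Let $s=s_i$ and $r=s_{i-1}$, where $i\ge1$. Then
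$a_s=\mu_s\le\mu_r=\min\{a_r,z_r\}$. Apply~\eqref{eq:close} to $s$, sending
$y_{so}$ units to each of its own children $o$ and the remaining $a_s\le z_r$
units to the children of $r$, at most $y_{ro}$ to each. The two sets of
children are disjoint. By~\eqref{eq:triangle} and $a_s\le a_r$, the total price
of these $a_s$ units is at most
\[
 a_sd_{st}+a_rd_{rt}+\sum_{o\text{ child of }r}y_{ro}d_{ro}.
\]
Hence $f_{s_i}\le E_{s_i}+E_{s_{i-1}}$. Together with~\eqref{eq:leader}, this
yields
\[
 \sum_{i=0}^kf_{s_i}\le\phi_t+2\sum_{i=0}^kE_{s_i}.
\]

\emph{The second list borrows the predecessor's share of $t$.}
For $i\ge1$ we have $z_{r_i}=\mu_{r_i}\le\mu_{r_{i-1}}\le a_{r_{i-1}}$, and so
$w_{r_i}\le a_{r_i}+a_{r_{i-1}}$. Among $r_1,\dots,r_l$, the sources of odd
index therefore have total load at most $\sum_{i=0}^la_{r_i}\le Q_t$, and so do
those of even index. Apply~\eqref{eq:open} to these two groups. Since
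$w_{r_i}\le2a_{r_i}$, we obtain
\[
 \sum_{i=1}^lf_{r_i}\le2\phi_t+2\sum_{i=1}^lE_{r_i}.
\]
The bounds for the two lists add up to~\eqref{eq:local}.
\end{proof}

\subsection{Adding up}
Let $\ell_P=c_{st}$ if $P$ is a path from a source $s$ to a real target $t$.
Let $\ell_P=\lambda$ if $P$ is a path from a source to a client, and let
$\ell_P=0$ for all other components. The definitions of fees and prices give
\[
 \sum_t\phi_t\le f(F_O\setminus F_S)-G+m\tau,\qquad
 \sum_{s,t}y_{st}d_{st}\le G+\sum_P\ell_P .
\]
Substitute these into Lemma~\ref{lem:forest} and add $f(F_S\cap F_O)$ to get
\begin{equation}\label{eq:opening}
 c_f(S)\le5c_f(O)-3G+2\sum_P\ell_P+5m\tau .
\end{equation}
Next, every component satisfies
\[
 S_P+3\lambda\nu_P+2\ell_P\le5O_P+3g_P^+ .
\]
Indeed, for a path from a source to a client we have $\nu_P=-1$, and the left
side equals $S_P-\lambda=O_P+g_P$. For any other component, the triangle
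inequality gives $\ell_P\le S_P+O_P$, and the left side is at most
$5O_P+3g_P$. Summing over $P$ and using Lemma~\ref{lem:gain}(b),
\begin{equation}\label{eq:service}
 c_s(S)+3\lambda(q-|S|)+2\sum_P\ell_P\le5c_s(O)+3G+3\tau .
\end{equation}
When~\eqref{eq:opening} and~\eqref{eq:service} are added, $G$ and
$\sum_P\ell_P$ cancel. What remains is
\[
 \Phi_{3\lambda}(S)\le5\OPT+(5m+3)\tau\le5\OPT+8m\tau ,
\]
and Theorem~\ref{thm:signed} is proved.\hfill$\square$

\appendix
\section{Running time}\label{app:time}
There are at most $m^2(n+1)$ moves from a solution. The enlargement step is a
minimum-cost flow problem in which each client is either assigned or rejected
at cost $\lambda$; this objective differs from $\Psi_\lambda$ by a constant.
The pivot step is a knapsack problem. Process the facilities one at a time and
store, for each total load in $\{0,\dots,|S'|\}$, the least value of the first
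two sums in $\Gamma_p$ over the facilities processed so far. Then add the
penalty term and take the best total. This uses $O(mn^2)$ arithmetic
operations. The final assignment is one more minimum-cost flow.

Lemma~\ref{lem:run} bounds the number of iterations polynomially, because
$\log(2H)$ is polynomial in the input length. Every penalty has the form
$3^k/(2q)\le H$ and so has polynomial encoding length. Finally, the procedure
is run at most $m$ times.

\end{document}
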